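\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
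\DeclareMathOperator{\ch}{ch}

\title[Fano conic bundles of dimension four]{Classification of Fano conic bundles of dimension four and Picard rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Smooth Fano fourfolds of Picard rank two that carry a conic bundle with a singular fibre are classified into 67 cases, according to the base, the numerical invariants and the second extremal contraction. Every case is shown to occur.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Conic bundles are at the centre of the classification of Fano $3$-folds of Picard rank at least $2$ by Mori and Mukai \cite{MM}. In Picard rank $2$, their method is to compare the two extremal contractions.

In dimension $4$, most work in this direction concerns $\P^1$-bundles. It begins with the Fano bundles of Szurek and Wi\'sniewski \cite{SW}. Fukuoka, Hara and Ishikawa \cite{FHI1} took up weak Fano $\P^1$-bundles, also as an approach to Fano $4$-folds. In this article we return to Fano $4$-folds themselves and allow the conics to degenerate.

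\subsection{Known classification of Fano conic bundles}
Let $X$ be a smooth Fano $4$-fold of Picard rank $2$ and $f\colon X\to Y$ a contraction all of whose fibres are curves. By Ando \cite{An}, $Y$ is smooth and $f$ is a conic bundle. The base is a Fano $3$-fold of Picard rank $1$.

If $f$ is smooth, then $X$ is the projectivization of a rank $2$ Fano bundle. These were classified by Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS}. The corresponding weak Fano problem was completed in \cite{FHI2}.

For conic bundles with singular fibres, the results we know of need a further hypothesis on $X$. Langer \cite{La} treated Fano $4$-folds of Picard rank $2$ with a scroll structure, together with some families of quadric bundles. The list of \cite{MOS} contains the conic bundles whose other contraction is a $\P^1$-bundle. Hausen, Laface and Mauz \cite{HLM} treated $4$-folds with a general hypersurface Cox ring. For non-elementary conic bundles, which have larger Picard rank, see \cite{MR}.

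\subsection{Even sets of nodes}
Conic bundles over $3$-folds also arise in the theory of nodal surfaces. The discriminant of a sufficiently general one has an even set of nodes, lying under the double lines \cite{Ba,CC}. For instance, projecting a cubic $4$-fold from a general line gives a $16$-nodal quintic. Further Fano examples, related to Gushel--Mukai $4$-folds and hyperk\"ahler manifolds, are studied in \cite{BFMT,B+}. Our theorem determines which degrees and numbers of nodes come from Fano $4$-folds of Picard rank $2$.

\subsection{Main Result}
Let $f\colon X\to Y$ be as above, with discriminant $\Delta\ne\varnothing$. Let $g\colon X\to Z$ be the other extremal contraction. Denote by $H_Y$ and $H_Z$ the ample generators of $\Pic Y$ and $\Pic Z$, and put
\[
L=-K_X,\quad H=f^*H_Y,\quad -K_Y=rH_Y,\quad d=H_Y^3,\quad \Delta\sim\delta H_Y .
\]
We write $V_d$ for a del Pezzo $3$-fold of Picard rank $1$ and degree $d$, so $1\le d\le5$.

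\begin{thm}\label{main}
Let $X$ be a smooth Fano $4$-fold of Picard rank $2$ and $f\colon X\to Y$ a conic bundle with a singular fibre. Then $Y$ is $\P^3$, $\Q^3$ or $V_d$, and the divisor $D=g^*H_Z$ satisfies
\[
\Pic X=\Z H\oplus\Z D,\qquad -K_X=D+nH\quad\text{with }n\in\{1,2,3\}.
\]
Put $y=D^3H$ and $z=D^4$. Then $(Y,\delta,n,y,z)$ and the type of $g$ are given by one of the $67$ cases of Tables~\ref{tabP}--\ref{tabV}. There are $37$ cases over $\P^3$, $18$ over $\Q^3$ and $12$ over the $V_d$.

Conversely, every case occurs, over every $3$-fold $Y$ of the indicated family.
\end{thm}

The type of $g$ is recorded as follows, where $E$ is the exceptional divisor.
\begin{itemize}
\item $\P^1$, $\P^2$: a fibration onto $\P^1$ or $\P^2$.
\item $F_{r',d'}$: a fibration onto a factorial canonical Fano $3$-fold with $-K_Z=r'H_Z$ and $H_Z^3=d'$.
\item $B^i_a$: a divisorial contraction with $K_X=g^*K_Z+E$, $-K_Z=iH_Z$ and $\dim g(E)=a$.
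\item $C_p$: $E$ is contracted to a curve, with general fibre $\P^2$ and $\cO(E)|_{\P^2}=\cO(-p)$.
\item $Q_p$: $E$ is a quadric with normal bundle $\cO(-p)$, contracted to a point.
\item small: a small contraction.
\end{itemize}
The invariant $\nu$ is defined in \S\ref{ss-disc}. For a general conic bundle it is the number of double lines \cite{Ba}. The last column gives the bundle $\cV=f_*\cO(D)$ of an example, which is a divisor of class $2\xi+(\delta-2r+2n)H$ in $\P(\cV)$. Here $[a_1,\dots,a_s]=\bigoplus\cO(a_i)$, exponents denote repetition, and $\cB/\cA$ is the cokernel of a general map $\cA\to\cB$. The other bundles are defined in \S\ref{s-ex}.

\begin{table}[p]
\caption{The cases with $Y=\P^3$.}\label{tabP}
$\begin{array}{cccccccl}
\delta&n&y&z&K_X^4&\nu&g&\cV\\ \hline
3&3&0&0&270&4&\P^2&[0^3]\\
3&2&5&0&224&4&F_{2,5}&(\cT\oplus\Omega(2))/[0^3]\\ \hline
4&3&0&0&216&8&\P^1&[-1,0^2]\\
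4&2&4&4&196&8&C_1&[0^3,1]/[-1]\\
4&2&4&0&192&16&F_{2,4}&\Omega(2)\\
4&2&2&0&176&8&F_{3,2}&[0^5]/[-1,-1]\\
4&1&16&16&136&8&B^2_2&([1]\oplus\cN^{2})/[0^2]\\ \hline
5&2&3&3&163&16&C_1&[0^2,1]\\
5&2&1&0&144&20&F_{4,1}&\cT\\
5&1&14&23&129&16&\text{small}&[0^3,1^3]/[-1,0^2]\\
5&1&12&12&110&20&B^2_2&([0,1]\oplus\cT\oplus\Omega(2))/[0^5]\\
5&1&10&5&95&16&B^3_2&(\cT\oplus\Omega(2))/[-1,0^2]\\ \hline
6&2&2&2&130&24&Q_1&[-1,0,1]\\
6&1&12&24&116&24&C_2&[0^3,2]/[-1]\\
6&2&0&0&112&32&\P^2&[0^3]\\
6&1&10&14&98&32&\text{small}&[0^2,1^2]/[-1]\\
6&1&10&10&94&40&B^2_2&[1]\oplus\cN\\
6&1&8&8&84&32&B^2_2&[0^4,1]/[-1,-1]\\
6&1&8&4&80&40&B^3_2&([0]\oplus\Omega(2))/[-1]\\
6&1&6&6&74&24&B^2_1&[0^3,1]/[-2]\\
6&1&6&2&70&32&B^4_2&[0^6]/[-1,-1,-1]\\
6&1&4&0&60&24&F_{3,2}&[0^5]/[-2,-1]\\ \hline
7&1&10&20&98&36&C_2&[0^2,2]\\
7&1&8&11&81&48&\text{small}&[0,1^2]\\
7&1&6&6&68&52&B^2_2&[0^3,1]/[-1]\\
7&1&6&2&64&60&B^4_2&\Omega(2)\\
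7&1&4&1&55&56&B^5_2&[0^5]/[-1,-1]\\
7&1&2&0&46&52&F_{4,1}&[0^4]/[-2]\\ \hline
8&1&8&16&80&48&Q_2&[-1,0,2]\\
8&2&0&0&64&64&\P^1&[-2,0^2]\\
8&1&4&4&52&72&B^2_1&[0^2,1]\\
8&1&4&0&48&80&F_{3,2}&[-1]\oplus\cN\\
8&1&2&0&40&80&F_{4,1}&\cT\\
8&1&0&0&32&80&\P^2&[-1,0^3]/[-2]\\ \hline
9&1&0&0&26&108&\P^2&[0^3]\\
10&1&2&2&30&120&B^2_0&[-2,0,1]\\
12&1&0&0&8&216&\P^1&[-3,0^2]\\ \hline
\end{array}$
\end{table}

\begin{table}[p]
\caption{The cases with $Y=\Q^3$.}\label{tabQ}
$\begin{array}{cccccccl}
\delta&n&y&z&K_X^4&\nu&g&\cV\\ \hline
2&2&2&0&240&4&F_{3,2}&[0]\oplus\cS\\ \hline
3&2&0&0&176&8&\P^2&[0^3]\\
3&1&14&14&146&8&B^2_2&([0,1]\oplus\cS^2)/[0^3]\\
3&1&10&0&116&8&F_{2,5}&\cR/[0^3]\\ \hline
4&2&0&0&128&16&\P^1&[-1,0^2]\\
4&1&10&10&114&20&B^2_2&[1]\oplus\cS\\
4&1&8&8&104&16&B^2_1&[0^3,1]/[-1]\\
4&1&8&4&100&24&B^3_2&\cS^2/[0]\\
4&1&8&0&96&32&F_{2,4}&\varphi^*\Omega(2)\\
4&1&6&2&90&20&B^4_2&([0^2]\oplus\cS)/[-1]\\
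4&1&4&0&80&16&F_{3,2}&[0^5]/[-1,-1]\\ \hline
5&1&6&6&82&32&B^2_1&[0^2,1]\\
5&1&4&1&69&40&B^5_2&[0]\oplus\cS\\
5&1&2&0&60&40&F_{4,1}&[0^4]/[-1]\\ \hline
6&1&4&4&60&48&B^2_0&[-1,0,1]\\
6&1&2&0&48&60&F_{4,1}&[-1]\oplus\cS\\
6&1&0&0&40&64&\P^2&[0^3]\\ \hline
8&1&0&0&16&128&\P^1&[-2,0^2]\\ \hline
\end{array}$

\bigskip
\caption{The cases with $Y=V_d$.}\label{tabV}
$\begin{array}{ccccccccl}
d&\delta&n&y&z&K_X^4&\nu&g&\cV\\ \hline
5&2&1&6&2&126&8&B^4_2&[0]\oplus\cS\\
5&2&1&4&0&116&8&F_{3,2}&\cQ\\
4&2&1&4&0&96&8&F_{3,2}&[0]\oplus\cS\\
2,3,4,5&3&1&0&0&14d&4d&\P^2&[0^3]\\
1,2,3,4,5&4&1&0&0&8d&8d&\P^1&[-1,0^2]\\ \hline
\end{array}$
\end{table}

\begin{rem}\leavevmode
\begin{enumerate}
\item Together with \cite{MOS}, the theorem covers all Fano $4$-folds of Picard rank $2$ with an equidimensional contraction onto a $3$-fold.
\item When $\Delta\neq\varnothing$, it follows that $-K_X-H$ is nef, that $r-1\le\delta\le4(r-1)$, and that $8\le K_X^4\le270$. These bounds are sharp. Over $\P^3$ the possible degrees of $\Delta$ are exactly $3,4,\dots,10$ and $12$.
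\item The triple $(Y,\delta,K_X^4)$ determines the case.
\item A number of the examples are known, notably from \cite{MOS,HLM,BFMT,B+}. For instance, the projectivized bundles of type (v) in \cite{FHI1} belong to the case $(\P^3,4,192)$. The main content of the theorem is that the list is complete.
\item The classification is by the invariants in the tables, which determine the intersection form on $\Pic X$, the class $c_2(X)$ and the Chern classes of $\cV$. We do not prove that each case is a single deformation family, nor that $\cV$ always has the displayed presentation.
\end{enumerate}
\end{rem}

\subsection{Key results for proving Theorem~\ref{main}}
The first ingredient does not involve $g$.

\begin{thm}\label{t-num}
Let $f\colon X\to Y$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item The class $H^2/d$ has integral degree on every surface in $X$, and
\[
c_2(X)=L^2+(\delta-r)LH+\kappa H^2/d\quad\text{in }H^4(X,\Q),
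\]
where $\kappa$ is an integer and $2\kappa=48/r+d(\delta-2r)(\delta-3r)-L^3H$.
\item We have $r\ge2$ and $\delta\ge r-1$.
\end{enumerate}
\end{thm}

A line in a singular fibre of $f$ has $L$-degree $1$, so $\Pic X=\Z L\oplus\Z H$. Hence
\begin{equation}\label{mn}
g^*H_Z=mL-nH
\end{equation}
for coprime positive integers $m,n$. We treat the three kinds of contraction in turn.

\begin{thm}\label{t-fib}
If $g$ is of fibre type, then $m=1$ and $X$ is in one of the $36$ cases marked $\P^1$, $\P^2$ or $F$.
\end{thm}

\begin{thm}\label{t-div}
If $g$ is divisorial, then $m=1$ and $X$ is in one of the $28$ cases marked $B$, $C$ or $Q$.
\end{thm}

\begin{thm}\label{t-small}
If $g$ is small, then $m=1$ and $X$ is in one of the $3$ cases marked small.
\end{thm}

\begin{thm}\label{t-ex}
Each of the $67$ cases occurs over every $Y$ of the indicated family.
\end{thm}

These five statements together give Theorem~\ref{main}.

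\subsection{Outline of proof of our results}
The plan of playing $f$ against $g$ and first proving $m=1$ comes from \cite{MM,MOS}. For a $\P^1$-bundle there is a quadratic relation between $L$ and $H$, on which \cite{MOS} is based. For a conic bundle there is usually none. The numbers $L^3H$ and $L^4$ are then independent unknowns, and $g$ can be of any type.

Three facts replace that relation. First, by Theorem~\ref{t-num}, $c_2(X)$ is a polynomial in divisors. Restricting it to a plane contracted by $g$ gives a divisibility condition on $m$. Second, the Hilbert polynomials of $Y$ and $Z$ are restrictions of a single polynomial on $\Pic X\otimes\Q$. Serre duality relates their values at two rational points, and the symmetry of the Hilbert polynomial of $Z$ gives a cubic equation. Third, the Hodge--Riemann relations on $H^{2,2}(X)$ remove most of the unwanted solutions. For a small contraction with $m>1$, they confine $L^4$ to an interval containing no integer. A few solutions survive all this and are excluded by the geometry of the discriminant or of the exceptional divisor.

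\subsection{Organization of this article}
Section 2 proves Theorem~\ref{t-num} and derives the formulas used afterwards. Sections 3, 4 and 5 treat contractions of fibre type, divisorial contractions and small contractions. The examples are constructed in Section 6.

\begin{NaC}
The ground field is $\C$. The projectivization $\P(\cV)$ parametrizes quotients and $\xi$ is its tautological class. We put $\ell_k=L^kH^{4-k}$, $P_Y(t)=\chi(Y,tH_Y)$ and $P_Z(t)=\chi(Z,tH_Z)$. For Fano $3$-folds we refer to \cite{IP}.
\end{NaC}

\section{Numerical bounds: Proof of Theorem~\ref{t-num}}

\subsection{The second Chern class and the index}
The bundle $\cE=f_*\cO(L)$ has rank $3$, and $X$ is a divisor in $\P(\cE)$ with $\xi|_X=L$. Write $X\sim2\xi+bH$ and $c_1(\cE)=cH_Y$. Adjunction gives $b=r-c$, and the determinant of the quadratic form gives $\delta=2c+3b$. Thus $c=3r-\delta$, $b=\delta-2r$, and
\begin{equation}\label{ell}
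\ell_0=0,\quad \ell_1=2d,\quad \ell_2=d(4r-\delta),\quad \ell_3=cd(2c+b)-2c_2(\cE)H_Y .
\end{equation}
From $c(T_X)=c(T_Y)\,c(\cE^\vee\otimes L)/(1+2L+bH)$ we get
\[
c_2(X)=L^2+(\delta-r)LH+f^*\bigl(c_2(Y)+c_2(\cE)-rcH_Y^2\bigr).
\]
By Poincar\'e duality, $H_Y^2/d$ generates $H^4(Y,\Z)$ modulo torsion. Since $c_2(Y)H_Y=24/r$, this proves Theorem~\ref{t-num}(1).

\begin{lem}\label{l-index}
We have $r\ge2$.
\end{lem}
\begin{proof}
Suppose $r=1$. Then $\delta\le3$ because $\ell_2>0$. By Shokurov's theorem (see \cite{IP}), $Y$ contains a line. Let $b_1\le b_2\le b_3$ be the splitting type of $\cE$ on it. Since $\sum b_i=3-\delta\le2$, we have $b_1\le0$. The section of $\P(\cE)$ given by $\cO(b_1)$ is not contained in $X$, as $L$ is ample. Therefore $2b_1+\delta-2\ge0$, which forces $b_1=b_2=0$ and $\delta\in\{2,3\}$.

If $\delta=2$, then $X\sim2\xi$ contains one of the $\xi$-trivial sections of $\P(\cO^{\oplus2})$. If $\delta=3$, then $b_3=0$ and $X$ restricts to a pencil of plane conics, whose base points give $\xi$-trivial curves in $X$. Both contradict the ampleness of $L$.
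\end{proof}

Thus $(r,d)$ is $(4,1)$, $(3,2)$, or $(2,d)$ with $d\le5$.

\subsection{The discriminant}\label{ss-disc}
Put
\[
\zeta=L-rH,\qquad \eta=\zeta+\tfrac\delta2H,\qquad \nu=-2\zeta\eta^3 .
\]
For nodal discriminants, the next lemma reflects classical facts on even sets of nodes \cite{Ba,Bea,CC}. We need it with no assumption on the singularities of $\Delta$.

\begin{lem}\label{l-disc}
Let $f\colon X\to Y$ be a conic bundle over a Fano $3$-fold of Picard rank $1$, with $X$ smooth and $\Delta\ne\varnothing$.
\begin{enumerate}
\item If $\nu\ne0$, then $\rho(X)=2$.
\item If $\rho(X)=2$, then $\delta\ge r-1$. Moreover, $\nu>0$ when $\delta\le r$, and $\nu\ge16$ when $(r,\delta)=(4,5)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $X$ is smooth, $\Delta$ is reduced, the general fibre over each of its components is a pair of distinct lines, and $\Delta$ is smooth at every point with such a fibre. Let $\cF=f_*\cO(\zeta)$, so that $\det\cF=\cO(-\delta)$. The equation of $X$ gives a symmetric resolution
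\[
0\to\cF^\vee(-\delta)\to\cF\to\cC\to0
\]
of a Cohen--Macaulay sheaf $\cC$ of rank $1$ on $\Delta$. Dualizing it and using Serre duality, we get $h^2(\cC)=h^0(\cC(\delta-r))$. The adjugate matrix defines a symmetric pairing $\langle\ ,\ \rangle\colon\cC\times\cC\to\cO_\Delta$, which is perfect where the fibre is reduced.

Let $\gamma_i$ be the Chern classes of the $\Q$-twist $\cF(\delta/2)$. Then $\gamma_1=\Delta/2$, and $X$ has class $2\eta$ in $\P(\cF)$. On $X$ we therefore have $\gamma_1\eta^3=2\gamma_1(\gamma_1^2-\gamma_2)$ and $\eta^4=2(\gamma_1^3-2\gamma_1\gamma_2+\gamma_3)$, so $\nu=4(\gamma_1\gamma_2-\gamma_3)$. The resolution gives $\ch\cC=\ch\cO_\Delta-(\gamma_1\gamma_2-\gamma_3)$. Hence
\begin{equation}\label{chiC}
\chi(\cC(t))=\chi(\cO_\Delta(t))-\nu/4 .
\end{equation}

(1) If $\rho(X)>2$, then some component $\Delta_1$ of $\Delta$ has reducible preimage. A component of this preimage has degrees of opposite signs on the two lines of a general fibre over $\Delta_1$. So the two lines cannot specialize to the same line, and there is no double line over $\Delta_1$. Then $\Delta$ is smooth along $\Delta_1$, and $\Delta=\Delta_1$ by connectedness. Now $\cC$ is a $2$-torsion line bundle on $\Delta$, and \eqref{chiC} gives $\nu=0$.

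(2) If $\rho(X)=2$, then the preimage of each component of $\Delta$ is irreducible. We claim:
\begin{itemize}
\item[$(*)$] if $0\ne s\in H^0(\cC(t))$, then $\langle s,s\rangle$ is neither zero nor the square of a section of $\cO_\Delta(t)$.
\end{itemize}
Indeed, $s$ is nonzero at the generic point of some component. There the conic is $ax_1^2+a'x_2^2=0$, and $\langle s,s\rangle$ equals $aa'$ up to a nonzero square. By irreducibility, $aa'$ is not a square.

By $(*)$, $H^0(\cC(t))=0$ for $t\le0$. As $\chi(\cO_\Delta)=1+h^0(\cO_Y(\delta-r))$, we obtain
\[
1+h^0(\cO_Y(\delta-r))-\nu/4\le h^0(\cC(\delta-r)).
\]
This gives $\nu>0$ for $\delta\le r$.

For $(r,\delta)=(4,5)$ it suffices to show $h^0(\cC(1))\le1$. Let $s_1,s_2$ be nonzero sections and lift $\langle s_i,s_j\rangle$ to quadratic forms $G_{ij}$ on $\P^3$. The quartic $G_{11}G_{22}-G_{12}^2$ vanishes on the quintic $\Delta$, so it is zero. By $(*)$, $G_{11}$ and $G_{22}$ are nonzero and squarefree. Hence $G_{12}=aG_{11}$ and $G_{22}=a^2G_{11}$ for a constant $a$, and $(*)$ gives $s_2=as_1$.

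Finally, suppose $\delta\le r-2$. Then a general hyperplane section $\Delta'$ of $\Delta$ is a line or a reduced conic. By \eqref{chiC}, $\chi(\cC|_{\Delta'})=1$, so $\cC|_{\Delta'}$ has a nonzero section. By Bertini's theorem the preimages of the components of $\Delta'$ are irreducible, so $(*)$ also holds on $\Delta'$. This is a contradiction.
\end{proof}

Lemmas~\ref{l-index} and \ref{l-disc} prove Theorem~\ref{t-num}(2).

\subsection{Comparison of the two contractions}
With $m,n$ as in \eqref{mn}, we define
\[
\tau=\frac nm,\quad D=L-\tau H,\quad j=4(r-\tau)-\delta,\quad y=D^3H,\quad z=D^4 .
\]
Thus $mD=g^*H_Z$, and the notation agrees with Theorem~\ref{main} once $m=1$ is known. By \eqref{ell}, $DH^3=2d$ and $D^2H^2=dj$. As $D$ is nef, $j\ge0$ and hence $\tau<r$. Also
\begin{equation}\label{L4}
\ell_3=y+3\tau dj+6\tau^2d,\qquad L^4=z+4\tau y+6\tau^2dj+8\tau^3d .
\end{equation}
Choose a $g$-ample divisor $A$ with $\Pic X=\Z\, mD\oplus\Z A$. On the fibres of $g$ we have $L\equiv nA$ and $H\equiv mA$. Finally, put
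\[
\lambda=2r^2+\frac{48}{rd},\qquad q=j^2-3(r-\tau)j+\lambda-6\tau(r-\tau),\qquad T=djq .
\]
For $Y=\P^3,\Q^3,V_d$ we have $\lambda=44$, $26$, $8+24/d$ respectively.

\begin{prop}\label{p-key}
The following assertions hold.
\begin{enumerate}
\item $L^2+c_2(X)=2D^2+(3r-j)DH+\frac12(q-y/d)H^2$.
\item For some constant $c'$,
\[
24P_Z(t/m)=zt^4+2(z+\tau y)t^3+\bigl(2z+\tfrac32(2r-j)y+\tfrac12T\bigr)t^2+c't+24 .
\]
\item $P_Z(-1/m)=P_Y(-\tau)$.
\item $4z-4jy+dj^3\ge0$.
\item $q\ge\frac{28}5$, $\frac{22}5$, $\frac{24}d-\frac85$ for $Y=\P^3,\Q^3,V_d$ respectively, and $q>j/2$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Substitute $L=D+\tau H$, $\delta=4r-4\tau-j$ and \eqref{L4} in Theorem~\ref{t-num}(1).

(2), (3) Regard $\chi(X,-)$ as a polynomial on $\Pic X\otimes\Q$. By relative vanishing, $\chi(tH)=P_Y(t)$ and $\chi(tD)=P_Z(t/m)$. Then (2) is the Riemann--Roch formula combined with (1). Assertion (3) is Serre duality, since $K_X=-D-\tau H$.

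(4) Since $h^{1,1}(X)=2$, the Hodge--Riemann relations show that the intersection form on $H^{2,2}(X,\mathbb R)$ has exactly one negative direction. The product of $L$ with a nonzero primitive divisor class has negative square. Therefore:
\begin{itemize}
\item[(HR)] any list of real $(2,2)$-classes containing $H^2$, $DH$, $D^2$ has Gram determinant $\le0$.
\end{itemize}
The Gram determinant of these three classes is $-d^2(4z-4jy+dj^3)$.

(5) Completing squares gives
\[
q=\bigl(j-\tfrac32(r-\tau)\bigr)^2+\tfrac{15}4\bigl(\tau-\tfrac r5\bigr)^2+\lambda-\tfrac{12}5r^2 .
\]
This yields the first bounds, and also $q-\frac j2\ge\lambda-\frac{12}5r^2-\frac34r-\frac1{16}>0$.
\end{proof}

We record some values for later use. From
\begin{equation}\label{PY}
24P_Y(t)=4dt^3+6rdt^2+(2r^2d+48/r)t+24
\end{equation}
we get the following, where the last column will be needed for $Z$:
\begin{equation}\label{Pval}
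\begin{array}{c|cccc}
(r,d)&(4,1)&(3,2)&(2,d)&(1,d)\\ \hline
16P(-1/2)&5&4&8-d&0\\
128P(-1/4)&77&70&96-7d&64-d
\end{array}
\end{equation}
Suppose $m=1$. Then $n<r$, so $P_Z(-1)=P_Y(-n)=0$. Adding the values of Proposition~\ref{p-key}(2) at $t=\pm1$ gives
\begin{equation}\label{chiD}
24\chi(\cO(D))=6z+3(2r-j)y+T+48 .
\end{equation}
Moreover, $j$ is an integer with $j\le3r+1-4n$, by Theorem~\ref{t-num}(2). For $n\le2$, the values of $T$ in this range are:
\begin{equation}\label{Tval}
\begin{array}{cc|l|l}
n&Y&q&T\text{ for }j=1,2,\dots\\ \hline
1&\P^3&j^2-9j+26&18,24,24,24,30,48,84,144,234\\
1&\Q^3&j^2-6j+14&18,24,30,48,90,168\\
1&V_d&j^2-3j+2+24/d&24,48,72+6d\\
2&\P^3&j^2-6j+20&15,24,33,48,75\\
2&\Q^3&j^2-3j+14&24,48
\end{array}
\end{equation}

\section{Contractions of fibre type: Proof of Theorem~\ref{t-fib}}
Let $\Phi$ be a general fibre of $g$. It is a Fano manifold with $-K_\Phi\equiv nA|_\Phi$.

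\subsection{The case $\dim Z=1$}
Here $Z=\P^1$, $j=y=z=0$ and $n\le4$. Since $m^3A^3\Phi=H^3\Phi=2md$, we have $m^2\mid2d$, so $m\le2$. If $m=2$, then $n\in\{1,3\}$ and Proposition~\ref{p-key}(3) gives $P_Y(-n/2)=1/2$. But $P_Y(-1/2)<1/2$ and $P_Y(-3/2)\le0$. Thus $m=1$ and $\delta=4(r-n)$ with $1\le n<r$. These are the $10$ cases marked $\P^1$.

\subsection{The case $\dim Z=2$}
A surface that is the image of an elementary contraction of a smooth variety is smooth \cite[Proposition~1.4.1]{ABW}. Hence $Z=\P^2$ and $y=z=0$. Proposition~\ref{p-key}(2) gives $T=24/m^2$. Note that $dj=A^2\Phi$ is a positive integer.

Suppose $m\ge2$. As $q\ge16/5$, we must have $m=2$, $dj=1$ and $q=6$. Then $j=4r-2n-\delta$ is an integer, so $d=j=1$. But then
\[
q=1+\lambda-(r-\tau)(3+6\tau)\ge1+\lambda-\tfrac38(2r+1)^2>14,
\]
a contradiction. Thus $m=1$.

If $n=3$, then $\Phi=\P^2$ and $dj=1$. If $n=2$, then $\Phi=\P^1\times\P^1$ and $dj=2$. As $n<r$, this gives $(Y,n,\delta)=(\P^3,3,3)$, $(\P^3,2,6)$, $(\Q^3,2,3)$. If $n=1$, then $T=24$ and \eqref{Tval} give $j\in\{2,3,4\}$ on $\P^3$, $j=2$ on $\Q^3$, and $j=1$ on $V_d$.

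Two of these solutions have to be excluded. The bundle $\cV=f_*\cO(D)$ has $c_1(\cV)=(j-r+n)H_Y$, and $g$ gives a map $\cO_Y^{\oplus3}\to\cV$. If this map were not injective, then $g$ would map the general fibre of $f$ onto a line. The image of $X$ in $Y\times\P^2$ would be a divisor that is linear in the coordinates of $\P^2$. Its three coefficients have a common zero on $Y$, over which $f$ would have a fibre of dimension $2$. So the map is injective and $j\ge r-n$. This excludes $(Y,n,j)=(\P^3,1,2)$.

On $V_d$ we have $c_1(\cV)=0$, so the map is an isomorphism and $X$ is a divisor of type $(1,2)$ in $V_d\times\P^2$. For $d=1$, such a divisor contains the plane over the base point of $|H_Y|$. Hence $d\ge2$. There remain the $10$ cases marked $\P^2$.

\subsection{The case $\dim Z=3$}
A prime divisor of $X$ that does not dominate $Z$ has degree zero on $\Phi$, so it is the pull-back of a Cartier divisor. It follows that $Z$ is factorial. It has rational singularities \cite[Corollary~7.4]{Ko}, so it is Gorenstein and canonical. As $Z$ is uniruled, $-K_Z=r'H_Z$ with $r'>0$. Put $d'=H_Z^3$.

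By Serre duality and $\chi(\cO_Z)=1$, the polynomial $P_Z$ is given by \eqref{PY} with $(r',d')$ in place of $(r,d)$. If $r'\ge2$, then $P_Z(-1)=0$ by vanishing, so either $r'=2$ or $(r',d')\in\{(3,2),(4,1)\}$. If $r'=1$, then $P_Z(-1)=-1$, and $d'$ is even because $P_Z(1)=3+d'/2$.

We have $z=0$, and $n\le2$ since $L\cdot\Phi=2$. Comparing the coefficients of $t^3$ and $t^2$ in Proposition~\ref{p-key}(2), and using (4), we obtain
\begin{equation}\label{fib}
y=\frac{2d'}{nm^2},\qquad T=3y(j+2nr'-2r),\qquad 4y\le dj^2 .
\end{equation}
Here $j>0$, since $(dj)^2\ge2dy$ by the Hodge index theorem.

\subsubsection*{Step 1: $m=1$}
Expanding $(mL-nH)^4=0$ gives
\[
m^3\ell_4-4m^2n\ell_3+6mn^2d(4r-\delta)-8n^3d=0 .
\]
An odd prime factor of $m$ would divide $d$, and then its square would divide $d$. If $8\mid m$, then $n=1$ and the equation gives $32\mid d$. So if $m>1$, then $m\in\{2,4\}$, $n=1$, and $j$ is an integer.

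By Proposition~\ref{p-key}(3) and \eqref{Pval}, either $(r',d')=(r,d)$, or $m=2$ and the two pairs are $\{(4,1),(2,3)\}$ or $\{(3,2),(2,4)\}$. Since $y\le d'/2$ and $j\ge1$, the number
\[
dq=3y\bigl(1+2(r'-r)/j\bigr)
\]
is at most $9/2$, $6$, $9$ for $r=4,3,2$ respectively. By Proposition~\ref{p-key}(5) it is at least $28/5$, $44/5$, $16$. Hence $m=1$. Then $P_Z(-1)=0$, so $r'\ge2$.

\subsubsection*{Step 2: the solutions}
The cycle $g_*(H^2)$ is a multiple of $H_Z$, so $d'$ divides $D^2H^2=dj$.

For $n=1$, \eqref{fib} reads $T/6=d'(j+2r'-2r)$ and $8d'\le dj^2$. In particular $j\ge2$. By \eqref{Tval}, the solutions $(j;r',d')$ of the equation with $j\ge2$ are as follows.
\begin{itemize}
\item On $\P^3$: $(4;4,1)$, $(5;4,1)$, $(4;3,2)$, $(6;3,2)$, and $(5;2,5)$, $(6;2,4)$, $(8;2,6)$. The last three violate the inequality or the divisibility.
\item On $\Q^3$: $(2;4,1)$, $(3;4,1)$, $(4;3,2)$, $(4;2,4)$, $(5;2,5)$, and $(2;3,2)$, $(3;2,5)$, $(6;2,7)$. Again the last three violate one of the two conditions.
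\item On $V_d$: $(2;3,2)$, $(2;2,4)$, and $(3;2,5)$ with $d=3$. The inequality leaves only the first, with $d\in\{4,5\}$.
\end{itemize}
For $n=2$, \eqref{fib} reads $T/3=d'(j+4r'-2r)$ and $4d'\le dj^2$. The solutions are $(3;4,1)$, $(4;3,2)$, $(4;2,4)$, $(5;2,5)$ on $\P^3$, and $(2;3,2)$ on $\Q^3$.

These are the $16$ cases marked $F$, and Theorem~\ref{t-fib} is proved. \qed

\section{Divisorial contractions: Proof of Theorem~\ref{t-div}}
Let $E$ be the exceptional divisor and $\Phi$ a general fibre of $E\to g(E)$. Let $p\ge1$ be the integer with $E\equiv-pA$ on the fibres of $g$, so that $-K_\Phi\equiv(n+p)A|_\Phi$. We use the following part of the classification of divisorial contractions of smooth $4$-folds.

\begin{thm}[\cite{An,Bel,Fu,Ta}]\label{t-ando}
Either $n=p=1$, or $A|_\Phi=\cO(1)$ and one of the following holds:
\begin{enumerate}
\item $\Phi=\P^2$ and $n+p=3$;
\item $\Phi=E$ is a possibly singular quadric in $\P^4$ and $n+p=3$;
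\item $\Phi=E=\P^3$ and $n+p=4$.
\end{enumerate}
\end{thm}

Write $E=\alpha L-\beta H$. Then $\alpha>0$, because $E$ is effective and is not pulled back from $Y$. We have $\beta m-\alpha n=p$, so
\[
E=\tfrac pm(\theta D-H),\qquad\text{where }\theta=\alpha m/p .
\]
Intersecting $E$ with $D^3$, $D^2H$ and $DH^2$ gives
\begin{equation}\label{div}
y=\theta z,\qquad \theta y\ge dj,\qquad \theta j\ge2 .
\end{equation}
The first inequality is an equality exactly when $\dim g(E)\le1$, since $H$ is $g$-ample. The second is an equality exactly when $g(E)$ is a point, since $H|_E$ is nef and big.

\subsection{The case $\Phi=\P^2$}
The normal bundle of $\Phi$ has total Chern class $1-pA$, so $(c_2(X)-L^2)\Phi=3-3p-n^2=-4$. Theorem~\ref{t-num}(1) gives
\[
d\mid m^2,\qquad -4=(\delta-r)nm+\kappa m^2/d .
\]
As $d\le5$, an odd prime factor of $m$ would divide $m^2/d$ and hence $4$. So $m$ is a power of $2$. Restricting Proposition~\ref{p-key}(1) to $\Phi$ and using $\theta y=dj$, we get
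\[
q=j/\theta+(4n^2-8)/m^2 .
\]
If $m$ is even, then $(n,p)=(1,2)$ and $\alpha=\beta m-2$ is even. Thus $\theta\ge2$ and $q<j/2$, contradicting Proposition~\ref{p-key}(5). Hence $m=d=1$.

If $(n,p)=(2,1)$, then $Y=\P^3$ and $j^2-6j+12=j/\alpha$. This forces $\alpha=1$ and $j=y=z\in\{3,4\}$. If $(n,p)=(1,2)$, then $2j/\alpha$ equals $j^2-9j+30$ on $\P^3$, or $j^2-3j+30$ on $V_1$. This forces $Y=\P^3$, $\alpha=1$ and $j\in\{5,6\}$, with $y=2j$ and $z=4j$. These are the $4$ cases marked $C$.

\subsection{The case of a quadric or $\P^3$}
In cases (2) and (3) of Theorem~\ref{t-ando}, put $a=A^3E\in\{1,2\}$. From $EH^3=m^3a$ and $\theta j=2$ we get
\[
2\alpha d=m^3a,\qquad m(4r-\delta)=4n+2p/\alpha .
\]
The second equation gives $\alpha\mid2p$, so $\alpha\le6$. The first then gives $m\le2$.

Suppose $m=2$. Then $\alpha\mid p$ and $\alpha d=4a$. If $a=2$, then $p\le2$. If $a=1$, then $p=4-n$ is odd. In both cases $d=4$. But $E\to V_4$ is surjective, so $H^3(V_4,\Q)\ne0$ injects into $H^3(E,\Q)=0$, a contradiction.

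Thus $m=1$, $a=2$, $\alpha=d=1$ and $(j,y,z)=(2p,2p^2,2p^3)$. Since $\delta=4(r-n)-2p>0$, the base is $\P^3$. These are the $2$ cases marked $Q$.

\subsection{The case $n=p=1$}
Now $K_X=g^*K_Z+E$, and $Z$ is a Gorenstein terminal Fano $4$-fold, say with $-K_Z=iH_Z$. Put $k=\alpha=mi-1$, so that $\theta=km$. The polynomial $P_Z$ satisfies $P_Z(t)=P_Z(-i-t)$ and vanishes at $-1,\dots,1-i$. As usual, this gives $i\le5$, with $H_Z^4=1$ if $i=5$ and $H_Z^4=2$ if $i=4$.

By the symmetry, $24P_Z(t/m)=24+w(zw+c'')$ for a constant $c''$, where $w=t(t+k+1)$. Putting $t=-1$ and using Proposition~\ref{p-key}(3), we find $c''=zk+24(1-P_Y(-1/m))/k$. The coefficient of $t^2$ in Proposition~\ref{p-key}(2) now gives
\begin{equation}\label{cubic}
z\bigl(2k^2+6k-2+3km(j-2r)\bigr)=T-\frac{48}k\bigl(1-P_Y(-1/m)\bigr).
\end{equation}
By \eqref{div} and Proposition~\ref{p-key}(4), we also have
\begin{equation}\label{ineq}
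\theta j\ge2,\qquad \theta^2z\ge dj,\qquad 4z(\theta j-1)\le dj^3 .
\end{equation}

\subsubsection*{Step 1: $m\le2$}
Reducing $(kL-iH)(mL-H)^3=0$ modulo $m^2$ gives $\ell_1\equiv3m\ell_2+4mi\ell_1$. So $m\mid\ell_1$, and then $\ell_1\equiv3m\ell_2\pmod{m^2}$. Since $\ell_1=2d$ and $d\mid\ell_2$, the number $m\gcd(m,d)$ divides $2d$. For $d\le5$ this implies $m\le2$.

\subsubsection*{Step 2: exclusion of $m=2$, $i\ge2$}
From $P_Z(-1)=0$ and the symmetry,
\[
384P_Z(-1/2)=(2i-3)\Bigl(\frac{96}{i-1}-(2i-1)H_Z^4\Bigr).
\]
For $i=2,3,4,5$ this is $96-3H_Z^4$, $144-15H_Z^4$, $90$, $105$. By \eqref{Pval} it must equal $120$, $96$ or $192-24d$. The only possibility is $i=2$, $H_Z^4=8$, $Y=V_5$. Then $k=3$ and $z=1/2$, and \eqref{cubic} reads $T=9j-6$. This contradicts $T\ge16j$, which holds by Proposition~\ref{p-key}(5).

\subsubsection*{Step 3: exclusion of $m=2$, $i=1$}
Here $k=1$, $\theta=2$, and $j=4r-2-\delta$ is an integer with $1\le j\le3r-1$. Put $s=z-dj/4$. Then \eqref{cubic} and \eqref{ineq} become
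\[
6s(j+1-2r)=d(j-1)R,\qquad 0\le4s(2j-1)\le dj(j-1)^2,
\]
where $R=j^2-(3r-1)(j+1)+\lambda$. For $r=4,3,2$, the quadratic $R$ is $j^2-11j+33$, $j^2-8j+18$, $j^2-5j+3+24/d$, so it is positive. If $j\ge2$, it follows that $j\ge2r$ and
\[
2(2j-1)R\le3j(j-1)(j+1-2r).
\]
This fails for every remaining value of $j$:
\[
\begin{array}{c|cccc|ccc|cc}
r&\multicolumn{4}{c|}{4}&\multicolumn{3}{c|}{3}&\multicolumn{2}{c}{2}\\
j&8&9&10&11&6&7&8&4&5\\ \hline
\text{left}&270&510&874&1386&132&286&540&>53&>140\\
\text{right}&168&432&810&1320&90&252&504&36&120
\end{array}
\]

If $j=1$, then $g(E)$ is a point, so $E\to Y$ is finite. It is flat of degree $2k=2$. From $2d=H^3E=8A^3E$ we get $Y=V_4$. Since $K_E\equiv-H|_E$, the double cover is branched along a quadric section. Thus $E$ is a complete intersection of three quadrics in $\P^6$. By the Grothendieck--Lefschetz theorem, which allows arbitrary singularities, $H|_E$ generates $\Pic E$. This contradicts $H|_E\equiv2A|_E$.

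\subsubsection*{Step 4: the solutions with $m=1$}
Now $\theta=k=i-1\le4$, the number $z$ is a positive integer, and $P_Y(-1)=0$ in \eqref{cubic}.

We first exclude the case $r=2$, $kj=2$. There $g(E)$ is a point, so $E\to Y$ is finite and flat of degree $2k$. We have $K_E\equiv-2H|_E=f^*K_Y|_E$. The ramification divisor is thus effective and numerically trivial, hence empty. This is impossible, because $Y$ is simply connected and $E$ is irreducible. We now solve \eqref{cubic} using \eqref{Tval} and \eqref{ineq}.

For $k=1$ the equation is $3z(j+2-2r)=T-48$, with $j\ge2$. If $j=2r-2$, then both sides vanish, and $z$ is even by \eqref{chiD}. The inequalities \eqref{ineq} then give $z\in\{6,8,10\}$ on $\P^3$ and $z\in\{8,10\}$ on $\Q^3$. The other integral solutions $(j,z)$ are
\[
\begin{array}{ll}
(2,2),\ (4,4),\ (5,6),\ (7,12),\ (8,16)&\text{on }\P^3,\\
(2,4),\ (3,6),\ (5,14),\ (6,20)&\text{on }\Q^3,
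\end{array}
\]
and $(3,8+2d)$ on $V_d$. The last one violates \eqref{ineq}.

For $k=2$ the equation is $6z(j+3-2r)=T-24$. Its solutions are $(6,4)$, $(7,5)$ on $\P^3$ and $(4,4)$, $(6,8)$ on $\Q^3$. On $V_d$ they are $(2,4)$, and $(3,4+d/2)$ with $d$ even; both violate \eqref{ineq}.

For $k=3$ we have $z=2$ and $T=18j-36r+84$. This gives $j\in\{5,6\}$ on $\P^3$, $j\in\{3,4\}$ on $\Q^3$, and $j=2$ on $V_d$. By \eqref{ineq}, we must have $j=4$ on $\Q^3$, and $d=5$ on $V_d$.

For $k=4$ we have $z=1$ and $T=12j-24r+66$. This gives $j=5$ on $\P^3$ and $j=3$ on $\Q^3$.

Finally, the two solutions with $j=6$ on $\Q^3$ have $\delta=2$ and $\nu=-2(z-5y+80)$. This equals $0$ and $-16$ respectively, so Lemma~\ref{l-disc}(2) excludes them. There remain the $22$ cases marked $B$, where $\dim g(E)$ is read off from \eqref{div}. This proves Theorem~\ref{t-div}. \qed

\section{Small contractions: Proof of Theorem~\ref{t-small}}
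By Kawamata \cite{Ka}, the exceptional locus of $g$ is a disjoint union of planes with normal bundle $\cO(-1)^{\oplus2}$. Let $\Phi$ be one of them. Then $n=1$, $A|_\Phi=\cO(1)$, $\Phi^2=1$ and $c_2(X)\Phi=-2$. Restricting Theorem~\ref{t-num}(1) and Proposition~\ref{p-key}(1) to $\Phi$ gives
\begin{equation}\label{plane}
d\mid m^2,\qquad -3=(\delta-r)m+\kappa m^2/d,\qquad y=d(q+2\tau^2).
\end{equation}
The first two conditions leave $(d,m)\in\{(1,1),(1,3),(3,3),(4,2),(4,6)\}$.

\subsection*{Step 1: an interval for $z$}
Since $D$ is nef and big, $j>0$. Put $u=y^2-djz$. The Hodge index inequalities give $u\ge0$ and $dj^2\ge2y$.

The morphism $g$ is semismall. By de Cataldo and Migliorini \cite{dCM}, the pull-back of an ample class by a semismall map satisfies the hard Lefschetz theorem. So the form $(B,B')\mapsto BB'D^2$ on $H^2(X,\Q)$ is nondegenerate, that is, $u\ne0$.

The Gram determinant of $H^2,DH,D^2,\Phi$ is
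\[
m^4u-d^2(4z-4jy+dj^3)=m^4u-\frac dj\bigl((dj^2-2y)^2-4u\bigr).
\]
Hence (HR) gives
\begin{equation}\label{window}
0<y^2-djz\le\frac{d(dj^2-2y)^2}{m^4j+4d}.
\end{equation}
In particular $dj^2>2y$. By \eqref{plane}, this is equivalent to
\begin{equation}\label{strict}
(\delta-r+\tau)^2<9r^2-6r\tau-7\tau^2-2\lambda .
\end{equation}

\subsection*{Step 2: $Y=\P^3$ and $m=1$}
On $V_1$ and $V_3$, the right-hand side of \eqref{strict} is negative for the values of $m$ above. For $(Y,m)=(V_4,2)$ the inequality reads $(\delta-3/2)^2<1/4$, which has no integral solution. For $(V_4,6)$ it gives $\delta\le4$, and for $(\P^3,3)$ it gives $\delta\le10$. In these last two cases $3\mid\delta$ by \eqref{plane}.

For the four remaining possibilities with $m>1$, formulas \eqref{plane}, \eqref{window} and \eqref{L4} give:
\[
\begin{array}{ccc|cc|c}
Y&m&\delta&j&y&L^4\text{ lies in}\\ \hline
\P^3&3&3&35/3&134/3&(238.4,\ 238.7)\\
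\P^3&3&6&26/3&50/3&(60.05,\ 60.4)\\
\P^3&3&9&17/3&20/3&(20.6,\ 20.9)\\
V_4&6&3&13/3&86/3&(69.5,\ 69.6)
\end{array}
\]
None of these intervals contains an integer. Thus $Y=\P^3$ and $m=1$.

\subsection*{Step 3: the solutions}
Now \eqref{strict} gives $\delta\le7$. So $5\le j\le9$, and $y=j^2-9j+28$. From \eqref{window}, \eqref{chiD} and the definition of $\nu$ we obtain:
\[
\begin{array}{ccc|c|c|c}
\delta&j&y&\text{range of }z&z\bmod4&\nu\\ \hline
7&5&8&11\le z\le12&3&2(35-z)\\
6&6&10&13\le z\le16&2&2(30-z)\\
5&7&14&23\le z\le27&3&2(31-z)\\
4&8&20&44\le z\le49&0&2(44-z)\\
3&9&28&82\le z\le87&3&2(75-z)
\end{array}
\]
Lemma~\ref{l-disc}(2) excludes the last two rows, and also $z=27$ in the third. Hence $(\delta,y,z)$ is $(7,8,11)$, $(6,10,14)$ or $(5,14,23)$. This proves Theorem~\ref{t-small}. \qed

\section{Existence: Proof of Theorem~\ref{t-ex}}\label{s-ex}

\subsection{The bundles}
Put $h=H_Y$ and $s(\cV)=c(\cV^\vee)^{-1}$, so that $s(\cO(a))=(1-ah)^{-1}$. Besides line bundles, the tables use the following globally generated bundles.
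\begin{itemize}
\item On $\P^3$: $\cT=T_{\P^3}(-1)$, with $s=1+h$. Also $\Omega(2)=\cT^\vee(1)$ and the twist $\cN$ of a null-correlation bundle with $\det\cN=\cO(2)$, both with $s=1+2h+2h^2$.
\item On $\Q^3\subset\mathrm{Gr}(2,4)$, $V_4\subset\mathrm{Gr}(2,4)$ and $V_5\subset\mathrm{Gr}(2,5)$: the restriction $\cS$ of the dual of the universal subbundle. It has $s=1+h+h^2/2$ on $\Q^3$ and $V_4$, and $s=1+h+(3h^2+h^3)/5$ on $V_5$.
\item On $V_5$: the universal quotient bundle $\cQ$, with $s=1+h+2h^2/5$.
\item On $\Q^3\subset\P^4$: the restriction $\cR$ of $\bigwedge^2(T_{\P^4}(-1))$, with $s=1+3h+4h^2+2h^3$. Also $\varphi^*\Omega(2)$, where $\varphi\colon\Q^3\to\P^3$ is the projection from a point outside $\Q^3$.
\end{itemize}

Fix a case and write its bundle as $\cV=\cB/\cA$, possibly with $\cA=0$. The bundle $\cA^\vee\otimes\cB$ is globally generated and the ranks differ by $3$. A general map $\cA\to\cB$ therefore degenerates in codimension $4$, that is, nowhere. So $\cV$ is locally free of rank $3$, with $s(\cV)=s(\cB)/s(\cA)$.

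Put $e=\delta-2(r-n)$ and write $s_i=s_i(\cV)$. Multiplying out the series above, one finds in each case
\begin{equation}\label{segre}
s_1=(r-n-e)h,\qquad 2s_2h+es_1h^2=y,\qquad 2s_3+es_2h=z .
\end{equation}

\subsection{The conic bundles}
\begin{lem}\label{l-ex}
There is a smooth divisor $X\in|2\xi+eH|$ on $\P(\cV)$ that contains no fibre of $\P(\cV)\to Y$ and on which $\xi$ is globally generated.
\end{lem}
\begin{proof}
Suppose first that $e\ge0$. By inspection, either $\cB$ is globally generated, or $e$ is even and $\cB=\cO(-e/2)\oplus\cB'$ with $\cB'$ globally generated. If $Y\ne V_1$, then $\Sym^2\cB\otimes\cO(e)$ is globally generated. A general section of it defines a smooth divisor $X$ in $\P(\cV)$ by Bertini's theorem. The image of this section in the rank $6$ bundle $\Sym^2\cV\otimes\cO(e)$ vanishes nowhere, so $X$ contains no fibre.

If $\cB$ is globally generated, then so is $\xi$. Otherwise, let $t$ be the coordinate corresponding to $\cO(-e/2)$. The coefficient of $t^2$ in the equation of $X$ is a nonzero constant. Hence $X$ misses the common zeros of the sections of $\cB'$, and $\xi|_X$ is globally generated.

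For $Y=V_1$ we have $\cV=[-1,0^2]$ and $e=2$. Here we take a general equation $t^2=a_0x_0^2+a_1x_0x_1+a_2x_1^2$ with $a_i\in H^0(\cO_Y(2))$. As $\cO_Y(2)$ is globally generated, Bertini's theorem applies, and the other two properties follow from the term $t^2$.

Now suppose $e<0$. This happens in seven cases, and in each of them $\cB$ is globally generated. Moreover, $\Sym^2\cB\otimes\cO(e)$ has a section that is nondegenerate at every point:
\begin{itemize}
\item In five cases, $e=-1$ and $\cB=\cW\oplus\cW^\vee(1)$, where $\cW$ is $\cT$ (twice), $[0^3]$, $[0]\oplus\cT$ or $[0]\oplus\cS$. We take the hyperbolic form.
\item For $\cB=\cR$ and $e=-1$, we take the Pl\"ucker form.
\item For $\cB=\cO(1)\oplus\cN\oplus\cN^\vee(2)$ and $e=-2$, we take the sum of a square and the hyperbolic form.
\end{itemize}
Let $W\subset\P(\cB)$ be the resulting smooth quadric bundle and put $X=W\cap\P(\cV)$. This is the zero locus on $W$ of a general section of the globally generated bundle $\cA^\vee\otimes\cO(\xi)$, so it is a smooth $4$-fold.

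The planes contained in a smooth quadric form a subset of the Grassmannian that is empty or of codimension $6$. Since $\cA^\vee\otimes\cB$ is globally generated and $\dim Y=3$, no fibre of $\P(\cV)$ lies in $W$ when $\cA\to\cB$ is general.
\end{proof}

Let $X$ be as in Lemma~\ref{l-ex}. Then $f\colon X\to Y$ is a conic bundle. By adjunction and \eqref{segre}, $-K_X=\xi|_X+nH$. This divisor is ample, because $\xi|_X$ is nef and $f$-ample and $n>0$.

The discriminant has class $2s_1+3eh=\delta h$. By \eqref{segre}, $\xi^3H=y$ and $\xi^4=z$ on $X$. Hence $K_X^4$ and $\nu$, computed from \eqref{L4} and \S\ref{ss-disc}, take the values in the tables. In every case $\nu>0$, so $\rho(X)=2$ by Lemma~\ref{l-disc}(1).

By Theorems~\ref{t-fib}--\ref{t-small}, $X$ belongs to one of the $67$ cases. Since $(Y,\delta,K_X^4)$ determines the case, it is the one we started with. This proves Theorem~\ref{t-ex}, and with it Theorem~\ref{main}. \qed

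\end{document}
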